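# Analog Federated Learning over Wireless Device-to-Device Networks at the Noiseless Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing, Simeone and Bi bounded the optimality gap of analog decentralized learning over wireless device-to-device (D2D) networks by a quantity that does not vanish under channel noise. Later methods remove this floor, but the channel still contributes a term of order $1/T$ or larger after $T$ communication blocks. We show that this contribution can be made exponentially small at any fixed signal-to-noise ratio (SNR) and any compression ratio, on average over Rayleigh fading. Devices send differences on the in-phase component, as before, and current values modulo a random number on the quadrature component. For a smooth, strongly convex objective, each of the $K$ devices then has expected gap at most $4.7\bar\sigma^2/(\mu KT)+e^{-\Omega(T)}$, without a bounded-gradient assumption. Lower bounds show that both terms are necessary, and that every linear protocol loses a term of order $1/T$ to the channel. The optimal leading term is also attained for non-convex objectives.

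## I. Introduction

In decentralized *federated learning (FL)*, devices train a common model by communicating only with their neighbors. On a wireless medium, analog transmission allows *over-the-air computation (AirComp)*: several neighbors transmit at once, and the receiver observes the sum it needs.

That sum is noisy. If devices send their models, the noise never shrinks. If they send amplified model differences, it shrinks, but early noise stays in the receiver's running total forever. This paper asks how much of the resulting loss is unavoidable at fixed transmit power.

### A. Related Work

Our starting point is [1], which implements CHOCO-SGD [2] over fading D2D links. Its main result [1, Theorem V.1] assumes smooth, strongly convex local losses with bounded stochastic gradients. For fixed fading, it bounds the gap of a network-averaged iterate by the noiseless terms plus a noise term that does not vanish as $T\to\infty$. The non-convex case is left open in [1, Remark V.3].

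Several methods converge exactly over *noisy links*; see [7] for a recent survey. The scheme in [3] uses growing transmit power. At fixed power, [4] obtains mean-square error $O(T^{-1/2})$ and, unlike [1] and this paper, needs no channel state information. The best strongly convex rate we know is $\tilde O(1/T)$ [5], with the channel noise variance in the leading term. For non-convex objectives, [6] obtains squared gradient norm $O(T^{-1/3})$, against $O((KT)^{-1/2})$ without noise. Both [5] and [6] treat general zero-mean additive noise rather than a physical channel.

Over *ideal links*, the iteration complexity grows as the square root of the ratio of condition number to spectral gap [8], [9]. Geometric convergence survives quantization over error-free links [10]. Tree codes protect digital protocols against channel errors [11], [12], but those schemes decode each neighbor separately. Among *converse results*, [25] shows that linear coding fails with noisy feedback, and [26] gives lower bounds for non-smooth optimization when each gradient is encoded separately.

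Our construction draws on known ideas. Modulo operations appear in analog coding [14]–[16], in computation over multiple-access channels [17], and in quantized decentralized SGD [18]. Correcting old errors with increasing reliability is the principle of anytime coding [13], and our receiver adapts the stack decoder [19]. The outer layers use accelerated gossip [20], proportional-integral consensus [21], and Nesterov's method with errors and growing batches [22]–[24].

### B. Main Contributions

We keep the network model and the schedules of [1], and we change the transmitted signal, the receiver and the learning rule.

1) We introduce *folded AirComp*, which tracks a time-varying sum with geometrically decreasing mean-square error. It uses no quantizer and no data-dependent side information (Lemma 1).

2) We prove that every device attains the centralized rate $O(\bar\sigma^2/(\mu KT))$. Noise, fading, compression, topology and data heterogeneity affect only an exponentially small term (Theorem 1).

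3) We attain the optimal leading term for non-convex objectives (Theorem 2).

4) We prove that neither term of Theorem 1 can be removed, and that no linear protocol has this guarantee (Theorem 3).

Section II gives the model and Section III the protocol. Sections IV and V state the upper and lower bounds, and Section VI concludes. Full proofs are in the appendices.

### C. Notations

The symbol $\|\cdot\|$ is the Euclidean or spectral norm. For a random vector or matrix, $\|\mathbf X\|_E=(\mathbb E\|\mathbf X\|_F^2)^{1/2}$. Row $i$ of a $K\times d$ matrix is held by device $i$, and $\mathbf J=\mathbf 1\mathbf 1^T/K$. We write $\langle x\rangle\in[-\frac12,\frac12)$ for $x$ modulo one. Logarithms are natural, and $O(\cdot)$ in formal statements hides only absolute constants. Signals with a negative iteration index are zero.

## II. System Model

There are $K\ge2$ devices on a connected graph of diameter $D$, and $\mathcal N_i$ is the set of neighbors of $i$. The mixing matrix $\mathbf W$ is symmetric, doubly stochastic, and supported on the edges and the diagonal. Its spectral gap is $\delta=1-\|\mathbf W-\mathbf J\|>0$.

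### A. Learning Model

The devices minimize $F(\boldsymbol\theta)=\frac1K\sum_i f_i(\boldsymbol\theta)$ over $\mathbb R^d$, and $F^*=\inf F$.

**Assumption 1.** Each $\nabla f_i$ is $L$-Lipschitz, and $\|\nabla f_i(\mathbf 0)\|\le G_0$ with $G_0>0$.

**Assumption 2.** Each device can compute one stochastic gradient per block. Given the past, these are unbiased and independent across devices, with variances at most $\sigma_i^2$. We put $\bar\sigma^2=\frac1K\sum_i\sigma_i^2$.

**Assumption 3.** $F$ is $\mu$-strongly convex, with minimizer $\boldsymbol\theta^*$ and condition number $\kappa=L/\mu$.

These conditions are weaker than those of [1]. The $f_i$ need not be convex, and gradients are bounded only at the starting point.

### B. Communication Model

A block has $N$ complex channel uses, divided into $M$ slots of length $m=N/M\le d$. The compression ratio is $\omega=m/d$. A listening device $i$ observes the signals of its neighbors $j$, multiplied by $h_{ij}$ and summed, plus independent $\mathcal{CN}(0,N_0)$ noise. The Rayleigh coefficients $h_{ij}=h_{ji}$ are constant within a block, independent across links, and i.i.d. across blocks.

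As in [1], the energy constraint is an expectation. For every device and block,
$$\mathbb E[\text{energy sent in the block}\mid\text{fading of the block}]\le NP,\tag{1}$$
where $P$ is fixed. Define
$$\rho_{ij}=\frac{P\,\mathbb E|h_{ij}|^2}{N_0},\qquad \rho=\min_i\Big(\sum_{j\in\mathcal N_i}\rho_{ij}^{-1}\Big)^{-1}.$$

We allow any analog schedule of the kind in [1]. In each block it serves every ordered pair of neighbors once, without interference, through a *reception*. A reception at $i$ is either an AirComp slot with transmitter set $\mathcal S\subseteq\mathcal N_i$, or a broadcast slot with $\mathcal S=\{j\}$.

To convey $\mathbf x_j\in\mathbb C^m$, device $j$ sends $\sqrt P\,\mathbf x_j\min_{l\in\mathcal S}|h_{il}|/h_{ij}$ in AirComp and $\sqrt P\,\mathbf x_j$ in broadcast. It spends energy at most $P\|\mathbf x_j\|^2$. After rescaling, device $i$ has
$$\sum_{j\in\mathcal S}\mathbf x_j+\mathcal{CN}(\mathbf 0,\Gamma^{-1}\mathbf I),\qquad \Gamma=\frac P{N_0}\min_{j\in\mathcal S}|h_{ij}|^2.\tag{2}$$
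Here $\Gamma$ is exponential with mean at least $\rho$. The devices know the channel quantities needed for (2), share random seeds, and know the constants of this section.

## III. Analog Transmission Protocol

### A. Folded AirComp

Fix one reception and one coordinate. At step $k\ge1$, device $j\in\mathcal S$ holds a real number $s_{j,k}$, with $s_{j,0}=0$. The receiver wants $s_k=\sum_js_{j,k}$. Set
$$\lambda=\max\{2,(10^{-7}\rho)^{1/6}\},\quad r=\lceil10^8\lambda^6/\rho\rceil,\quad \eta=\frac1{100\lambda^2},\quad g(x)=1+\frac{|x|}\eta .$$
Let $B_k>0$ be deterministic scales with $B_{k-1}\le\lambda B_k$. Let the $a_k$ be shared, independent and uniform on $[1,2]$.

*1) Transmission.* Device $j$ forms the symbol
$$x_{j,k}=\frac{s_{j,k}-s_{j,k-1}}{B_k}+\mathrm i\Big\langle\frac{s_{j,k}}{a_kB_k}\Big\rangle.\tag{3}$$
Its real part is a scaled difference, as in [1]. Its imaginary part occupies a component that [1] leaves unused. The symbol is repeated in $r$ blocks, and the receiver averages the outputs (2) with weights proportional to $\Gamma$. The real and imaginary parts of the result are
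$$y_k=\frac{s_k-s_{k-1}}{B_k}+v_k,\qquad y_k'\equiv\frac{s_k}{a_kB_k}+v_k'\pmod 1,$$
where $v_k,v_k'$ are noise.

*2) Decoding.* The candidates for $s_k$ form the layer $\mathcal L_k=a_kB_k(y_k'+\mathbb Z)$ of a trellis with root $\mathcal L_0=\{0\}$. The edge from $\xi'\in\mathcal L_{k-1}$ to $\xi\in\mathcal L_k$ has *residual* $\iota=(\xi-\xi')/B_k-y_k$ and length $4\log g(\iota)-\log4$.

The receiver keeps a set of visited vertices, initially the root. The *label* of an unvisited vertex is the least length of a path to it from the root through visited vertices. At step $k$, the receiver repeatedly visits an unvisited vertex of least label in layers $1,\dots,k$, breaking ties by a fixed rule. The first vertex it visits in $\mathcal L_k$ is the estimate $\hat s_k$.

### B. Exchanges

A deterministic positive sequence $(\beta_n)$ is *admissible* if $\beta_{n-1}\le2\beta_n$. Let $\mathbf A$ have entries in $[0,1]$ and be supported on the edges and the diagonal. An *exchange* with admissible bounds $(\beta_n)$ and accuracy $\alpha\in(0,1]$ is called for $n=0,1,\dots$. Its $n$th call estimates $\mathbf A\mathbf Z^{(n)}$ from the input $\mathbf Z^{(n)}\in\mathbb R^{K\times d}$.

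An exchange runs one copy of folded AirComp per reception and coordinate, and these copies persist across calls. The weight $A_{ij}$ is applied by the transmitter in AirComp and by the receiver in broadcast. Transmitters of weight zero are dropped from the reception. Call $n$ holds its input fixed for $\ell+1$ steps, with scales
$$\frac{2\beta_n}{\sqrt d}\lambda^{-t},\quad t=0,\dots,\ell,\qquad \ell=\lceil\log_\lambda(6K^2/\alpha)\rceil.\tag{4}$$
The coordinates are split into $\lceil d/m\rceil$ groups of size at most $m$. Groups are served in a shared uniformly random order, drawn once.

### C. Averaging

An *averaging routine* with bounds $(\beta_n)$ and accuracy $\alpha$ maps $\mathbf U^{(n)}$ to an estimate $\boldsymbol\Theta^{(n+1)}$ of $\mathbf J\mathbf U^{(n)}$. We give two.

*1) Gossip.* Put $\alpha_1=\alpha/25$ and $\gamma=(1-\sqrt\delta)^2$. Let $R$ be the least positive integer with $(2R+1)e^{-R\sqrt\delta}\le\alpha_1$. A *filter* maps $\mathbf Z$ to $\mathbf Z_R$ by
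$$\mathbf Z_{-1}=\mathbf Z_0=\mathbf Z,\qquad \mathbf Z_{k+1}=(1+\gamma)\widehat{\mathbf W\mathbf Z_k}-\gamma\mathbf Z_{k-1}.$$
Each stage $k$ estimates its product by its own exchange, with bounds $12R\beta_n$ and accuracy $\alpha_1/(24R^3)$. With two separate filters $\mathcal F_1,\mathcal F_2$, the routine is
$$\begin{aligned}\mathbf X^{(n)}&=\mathbf U^{(n)}-\mathbf C^{(n-1)},&\boldsymbol\Theta^{(n+1)}&=\mathcal F_1(\mathbf X^{(n)}),\\ \mathbf S^{(n)}&=\mathbf S^{(n-1)}+\mathbf X^{(n)}-\boldsymbol\Theta^{(n+1)},&\mathbf C^{(n)}&=\mathbf S^{(n)}-\mathcal F_2(\mathbf S^{(n)}).\end{aligned}\tag{5}$$

*2) Tree.* Fix a spanning tree of depth at most $D$. In an upward pass, each device sends its parent its input plus its estimate of the sum sent by its children. The root divides its total by $K$. In a downward pass, each device adopts and forwards its estimate of its parent's value. Each pass is one exchange, with bounds $2K\beta_n$ and accuracy $\alpha/(12K^2)$.

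The groups are pipelined in periods of $r(\ell+1)$ blocks. Devices at depth $h$ send the $p$th group in period $p+D-h$ of the upward pass and in period $p+h$ of the downward pass.

### D. Learning

**Algorithm 1.** The parameters are a momentum $\chi$, batch sizes $b_n$, bounds $\beta_n$ and an accuracy $\alpha$. Start from $\boldsymbol\theta_i^{(0)}=\mathbf 0$. For $n=0,1,\dots$, each device $i$ does the following.

1. Set $\boldsymbol\phi_i^{(n)}=\boldsymbol\theta_i^{(n)}+\chi(\boldsymbol\theta_i^{(n)}-\boldsymbol\theta_i^{(n-1)})$.
2. Over $b_n$ blocks, compute the mean $\mathbf g_i^{(n)}$ of $b_n$ stochastic gradients at $\boldsymbol\phi_i^{(n)}$.
3. Give $\mathbf u_i^{(n)}=\boldsymbol\phi_i^{(n)}-\mathbf g_i^{(n)}/L$ to the averaging routine, and take its output as $\boldsymbol\theta_i^{(n+1)}$.

## IV. Convergence Analysis

The key fact is that the decoding error is proportional to the current scale, however large the earlier scales were.

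**Lemma 1.** For arbitrary inputs, which may depend on past noise and on the $a_k$, folded AirComp satisfies $\|\hat s_k-s_k\|_E\le3B_k$ for all $k$. The expected number of vertices ever visited in any one layer is at most $2$.

*Proof:* See Appendix A.

**Lemma 2.** Call $n$ of an exchange returns $\mathbf A\mathbf Z^{(n)}+\mathbf E^{(n)}$ with $\|\mathbf E^{(n)}\|_E\le\alpha\beta_n$. It takes $O\big(1+\log(K/\alpha)/\log(1+\rho)\big)$ blocks per group. Within either routine, it satisfies (1) whenever $\|\mathbf Z^{(n)}-\mathbf Z^{(n-1)}\|_E\le\beta_n$.

*Proof:* See Appendix B.

**Lemma 3.** Let $(\beta_n)$ be admissible, and suppose that
$$\|\mathbf U^{(k)}-\mathbf U^{(k-1)}\|_E\le\beta_k\tag{6}$$
for all $k\le n$. Then call $n$ of either routine satisfies (1), and $\|\boldsymbol\Theta^{(n+1)}-\mathbf J\mathbf U^{(n)}\|_E\le\alpha\beta_n$. A call takes $\tau(\alpha)$ blocks, where
$$\tau(\alpha)=\begin{cases}O\Big(\dfrac{\Lambda}{\omega\sqrt\delta}\Big(1+\dfrac{\Lambda}{\log(1+\rho)}\Big)\Big),\quad\Lambda=\log\dfrac K{\delta\alpha},&\text{for gossip},\\[3mm] O\Big(\Big(D+\dfrac1\omega\Big)\Big(1+\dfrac{\log(K/\alpha)}{\log(1+\rho)}\Big)\Big)&\text{for the tree}.\end{cases}\tag{7}$$

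*Proof:* See Appendix C.

**Theorem 1 (Optimality Gap for Analog Transmission).** Under Assumptions 1–3, put $q=\kappa^{-1/2}$ and $V_n=(G_0^2/\mu)(1-q/2)^n$. Run Algorithm 1 with either routine and
$$\chi=\frac{1-q}{1+q},\quad b_n=\max\Big\{1,\Big\lceil\frac{2.1\,\bar\sigma^2}{qLKV_n}\Big\rceil\Big\},\quad\beta_n=6K^2\sqrt{\frac{V_n}\mu},\quad\alpha=\frac1{6000K^2\kappa}.$$
Then (1) holds in every block. For every $T\ge1$ and every device $i$, the latest model $\boldsymbol\theta_i[T]$ after $T$ blocks satisfies
$$\mathbb E F(\boldsymbol\theta_i[T])-F^*\le\underbrace{\frac{4.7\,\bar\sigma^2}{\mu KT}}_{\text{statistical error}}+\underbrace{\frac{2G_0^2}\mu\exp\Big(-\frac T{40\sqrt\kappa\,\tau(\alpha)}\Big)}_{\text{network and channel error}}.\tag{8}$$
The expectation covers sampling, shared randomness, noise and fading.

*Proof:* The network average follows Nesterov's method with a small bias. We show by induction that its potential is at most $V_n$ in expectation. This gives (6), so Lemma 3 keeps the bias small in the next iteration. See Appendix D for the details.

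**Remark 1.** Compared with [1, Theorem V.1], the bound (8) has no error floor and no $1/T^2$ consensus term. It holds at each device and on average over fading. Its leading constant is slightly below the asymptotic constant $4.875$ in the noiseless part of that theorem. With exact gradients, convergence is geometric at every $\rho>0$.

With gossip, accuracy $\epsilon\le G_0^2/\mu$ takes
$$O\Big(\frac{\bar\sigma^2}{\mu K\epsilon}\Big)+\tilde O\Big(\frac1\omega\sqrt{\frac\kappa\delta}\Big(1+\frac1\rho\Big)\Big)\log\frac{4G_0^2}{\mu\epsilon}$$
blocks, where $\tilde O$ hides only $\log^2(K\kappa/\delta)$. The dependence on $\kappa$ and $\delta$ is that of accelerated methods over ideal links [8], [9].

**Remark 2.** For a given horizon $T$, a hard energy limit can be met with probability $1-p$. Multiply all scales by $A=\sqrt{KMT/p}$ and increase $\ell$ by $\lceil\log_\lambda A\rceil$. The error bounds of Lemmas 2 and 3 are unchanged. By Appendix B and Markov's inequality, each of the at most $KMT$ slot transmissions exceeds energy $mP$ with probability at most $1/(3A^2)$.

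**Theorem 2 (Non-Convex Objectives).** Suppose Assumptions 1 and 2 hold, $F(\mathbf 0)-F^*\le\Delta$, and $0<\epsilon\le L\Delta$. Put $G_1^2=G_0^2+L\Delta$. Run $H=\lceil8L\Delta/\epsilon\rceil$ iterations of Algorithm 1 with
$$\chi=0,\quad b_n=\max\Big\{1,\Big\lceil\frac{4\bar\sigma^2}{K\epsilon}\Big\rceil\Big\},\quad\beta_n=\frac{4K^2G_1}L,\quad\alpha=\frac{\sqrt\epsilon}{40K^2G_1}.$$
Then (1) holds, and $\frac1H\sum_{n=0}^{H-1}\mathbb E\|\nabla F(\boldsymbol\theta_i^{(n)})\|^2\le\epsilon$ for every $i$. The number of blocks is at most
$$\frac{36L\Delta\bar\sigma^2}{K\epsilon^2}+\frac{18L\Delta}\epsilon\,\tau(\alpha).$$

*Proof:* See Appendix E.

Since $\tau(\alpha)$ is polylogarithmic in $1/\epsilon$, the leading rate is $O(\sqrt{L\Delta\bar\sigma^2/(KT)})$. This is the optimal dimension-free rate for a centralized method with $KT$ stochastic gradients [27].

## V. Lower Bounds

A *protocol* is any causal rule for choosing gradient queries, channel inputs and final models, on any schedule. It is *linear* if, once the fading and random seeds are fixed, each query and channel input is a real-affine function of the gradients and symbols the device has obtained. The final model may be an arbitrary function of them.

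The method in [5] is linear. The analog scheme in [1] is linear if its power scaling factors do not depend on the data; in [1] they do, and are delivered without error.

Fix a device $i$, and put $\bar\rho_i=|\mathcal N_i|\sum_{j\in\mathcal N_i}\rho_{ij}$. Consider the instances
$$f_i(\boldsymbol\theta)=\tfrac\mu2\|\boldsymbol\theta\|^2,\qquad f_j(\boldsymbol\theta)=\tfrac\mu2\|\boldsymbol\theta-\mathbf c\|^2\ \ (j\ne i),\qquad\|\mathbf c\|\le G_0/\mu,\tag{9}$$
with additive gradient noise $\mathcal N(\mathbf 0,\sigma^2\mathbf I/d)$, where $\sigma\ge0$.

**Theorem 3 (Converse).** Suppose a protocol satisfies (1) on all instances (9). Then its model at device $i$ after $T$ blocks obeys
$$\sup_{\mathbf c}\big(\mathbb EF(\boldsymbol\theta_i[T])-F^*\big)\ge\frac{G_0^2}{35\mu}\,\Psi$$
for each of the following values of $\Psi$:

(a) $\Psi=\big(1+KTG_0^2/(3\sigma^2)\big)^{-1}$, if $\sigma>0$;

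(b) $\Psi=(1+\bar\rho_i)^{-2NT/d}$;

(c) $\Psi=(1+4\bar\rho_iNT/d)^{-1}$, if the protocol is linear.

*Proof:* See Appendix F. Parts (a) and (b) are standard entropy arguments. Part (c) must also account for two-way interaction.

**Remark 3.** By (a), the first term of (8) is optimal up to an absolute constant once $KT\ge\sigma^2/G_0^2$. By (b), the second cannot decay faster than exponentially. By (c), linear protocols lose order $1/T$ even with exact gradients, so some nonlinearity is necessary.

To compare exponents, take a bounded-degree graph with equal link SNRs, $M=O(1)$ and $D=O(1/\omega)$. Part (b) limits the exponent to $O(T\omega\log(1+\rho))$. The tree routine achieves
$$\Omega\Big(\frac{T\omega\log(1+\rho)}{\sqrt\kappa\,\log(K\kappa(1+\rho))}\Big).$$
For fixed $K$ and $\kappa$ and bounded $\rho$, the two agree up to a constant factor.

## VI. Conclusions

At fixed power, analog D2D learning can reach the centralized rate with an exponentially small channel penalty, whereas linear protocols cannot. Our exponent still differs from the converse by $\sqrt\kappa$ and a logarithm, and we have not determined which side is loose. The constants, especially in $r$, are chosen for short proofs and are far too large for practice; we report no experiments. Whether the same rate is possible without channel state information remains open.

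## Appendix A: Proof of Lemma 1

*Noise.* The pairs $(v_k,v_k')$ are independent across steps and independent of the sequence $(a_k)$. Given the fading, each component is centered Gaussian with variance $1/(2\sum_{t=1}^r\Gamma_t)$. The sum is gamma distributed and $r\ge10$. Hence each component has tenth moment at most
$$\frac{945}{(2\rho)^5(r-1)\cdots(r-5)}\le\Big(\frac2{\sqrt{\rho r}}\Big)^{10}\le(5000\lambda^3)^{-10}.$$
Replace $v_k'$ by $\langle v_k'\rangle$, which changes no layer and does not increase $|v_k'|$. Put $Z_0=1$ and $Z_k=1+(|v_k|+2\lambda|v_k'|)/\eta$. The $Z_k$ are independent, and Minkowski's inequality gives
$$\mathbb EZ_k^{10}\le1.06^{10}<2.\tag{10}$$

*Normalization.* A vertex $\xi\in\mathcal L_k$ has error $e_k=(\xi-s_k)/B_k=a_k(v_k'+z)$ for a unique integer $z$. Call it *correct* if $z=0$, in which case $|e_k|\le2|v_k'|\le1$. The root is correct, with error $0$. An edge into layer $k$ has residual
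$$\iota_k=e_k-(B_{k-1}/B_k)e_{k-1}-v_k,$$
which does not involve the inputs. Write $\iota_k^*$ for the residual between consecutive correct vertices. Since $B_{k-1}/B_k\le\lambda$ and $\eta\le1$,
$$g(\iota_k^*)\le Z_{k-1}Z_k,\qquad 1+|e_k|\le\lambda Z_k\,g(\iota_k)(1+|e_{k-1}|),\tag{11}$$
the second for every edge.

*Detours.* A *detour* from $p$ to $l>p$ is a path that starts at the correct vertex of layer $p$ and uses incorrect vertices in layers $p+1,\dots,l$. Let $\Sigma_{p,l}$ be the sum of $\prod_{t=p+1}^lg(\iota_t)^{-2}$ over these detours. We claim that
$$\mathbb E[\Sigma_{p,l}\mid(v_t,v_t')_{t\ge1}]\le(6\eta)^{l-p}.\tag{12}$$

Fix $|v'|\le\frac12$ and let $a$ be uniform on $[1,2]$. At a point $x>0$, the densities of $a(v'+z)$ for $z\ne0$ sum to $\sum 1/u$. Here $u$ ranges over unit-spaced points of $[x/2,x]$ that are at least $\frac12$. The first term is at most $2$, and the others total at most $\log2$ by integral comparison. The case $x<0$ is symmetric. Thus, for every real $y$,
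$$\sum_{z\ne0}\mathbb E\,g\big(a(v'+z)-y\big)^{-2}\le3\int_{\mathbb R}g(x)^{-2}\,dx=6\eta.$$
Integrating over $a_l,a_{l-1},\dots,a_{p+1}$ in that order proves (12).

*The decoder.* Suppose an incorrect vertex of layer $l$ is visited during step $k$. Take a path attaining its label. Let $p$ be the last layer where this path is correct, so that the rest is a detour.

Let $l'>p$ be the first later layer whose correct vertex is unvisited at that moment. We have $l'\le k$, because no vertex of layer $k$ has been visited yet. Following the same path to layer $p$, and correct vertices afterwards, bounds the label of the correct vertex in layer $l'$. The decoder chose a least label. Cancelling the common prefix and using (11) therefore gives
$$\prod_{t=p+1}^lg(\iota_t)^4\le4^{l-p}\,4^{-(l'-p)}\prod_{t=p}^{l'}Z_t^8.\tag{13}$$

Since $g\ge1$, the number of incorrect vertices ever visited in layer $l$ is at most
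$$\sum_{p<l}4^{l-p}\,\Sigma_{p,l}\sum_{l'>p}4^{-(l'-p)}\prod_{t=p}^{l'}Z_t^8.$$
By (10) and (12), its mean is at most $2\sum_{n\ge1}(24\eta)^n<1$. This proves the second assertion and shows that each step ends almost surely.

Finally, suppose the output at step $k$ is incorrect. Apply (13) with $l=k$, and put $n=k-p$. Iterating (11) from $|e_p|\le1$ gives
$$e_k^2\le4\lambda^{2n}\prod_{t=p+1}^kZ_t^2\,g(\iota_t)^2\le4(4\lambda^2)^n\,\Sigma_{p,k}\prod_{t=p}^kZ_t^{10}.$$
The right side has mean at most $8(48\lambda^2\eta)^n=8(0.48)^n$. A correct output has $e_k^2\le1$, so
$$\mathbb Ee_k^2\le1+8\sum_{n\ge1}0.48^n<9.\qquad\blacksquare$$

## Appendix B: Proof of Lemma 2

Admissibility ensures that the scales (4) satisfy $B_{k-1}\le\lambda B_k$, also across calls. By Lemma 1, the $d$-dimensional error of one reception has $\|\cdot\|_E$ at most $6\beta_n\lambda^{-\ell}$. Each device has at most $K$ receptions, so
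$$\|\mathbf E^{(n)}\|_E\le6K^{3/2}\beta_n\lambda^{-\ell}\le\alpha\beta_n.$$

A group takes $r(\ell+1)$ blocks. If $\rho\le1$, then $\lambda=2$ and $r=O(1/\log(1+\rho))$. If $\rho>1$, then $r=O(1)$ and $\log\lambda=\Omega(\log(1+\rho))$. Both cases give the stated duration.

For the energy, note that in gossip a block carries a single group. In a tree pass, different receptions use disjoint sets of links. In both cases, independence of fading and noise implies that the joint law of the decoder noises, indexed by reception, coordinate and step, does not depend on the order of the groups. Neither, therefore, does the law of the exchanged values.

A given slot carries a uniformly random group. By (3) and (4), its expected squared in-phase norm is at most
$$\frac1{\lceil d/m\rceil}\cdot\frac{\beta_n^2}{4\beta_n^2/d}\le\frac m4$$
in the first step of the call, and is zero in later steps. The squared quadrature norm is at most $m/4$. The symbols are determined before the block, so they are independent of its fading. Summing over $M$ slots gives (1). ∎

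## Appendix C: Proof of Lemma 3

*The filter.* Define $\mathbf H_{-1}=\mathbf 0$, $\mathbf H_0=\mathbf I$, and $\mathbf H_{k+1}=(1+\gamma)\mathbf W\mathbf H_k-\gamma\mathbf H_{k-1}$. Put $\boldsymbol\Pi_k=\mathbf H_k-\gamma\mathbf H_{k-1}$. If stage $j$ has exchange error $\mathbf E_j$, then
$$\mathbf Z_k=\boldsymbol\Pi_k\mathbf Z+(1+\gamma)\sum_{j<k}\mathbf H_{k-1-j}\mathbf E_j.$$

For an eigenvalue $x$ of $\mathbf W$, the corresponding eigenvalue of $\mathbf H_k$ is $\sum_{j=0}^kt_+^jt_-^{k-j}$, where $t_\pm$ solve $t^2-(1+\gamma)xt+\gamma=0$. For $x=1$, the roots are $1$ and $\gamma$. For $|x|\le1-\delta$, both have modulus $\sqrt\gamma$, because $(1+\gamma)(1-\delta)\le2\sqrt\gamma$. It follows that
$$\|\mathbf H_k\|\le k+1,\quad\|\boldsymbol\Pi_k\|\le2k+1,\quad\boldsymbol\Pi_k\mathbf J=\mathbf J,\quad\|\boldsymbol\Pi_R-\mathbf J\|\le(2R+1)\gamma^{R/2}\le\alpha_1.$$

In call $n$, Lemma 2 gives $\|\mathbf E_j\|_E\le\alpha_1\beta_n/(2R^2)$. Hence $\|\mathbf Z_k-\boldsymbol\Pi_k\mathbf Z\|_E\le\alpha_1\beta_n$ for $k\le R$. If the filter's input changes by at most $6\beta_n$ between calls, the input of each stage $k<R$ changes by at most $6(2R-1)\beta_n+3\alpha_1\beta_n\le12R\beta_n$. The filter then satisfies (1).

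*Gossip.* Let $\mathbf Q=\mathbf I-\boldsymbol\Pi_R$. Then
$$\mathbf Q\mathbf J=\mathbf J\mathbf Q=\mathbf 0,\qquad\|\mathbf Q\|\le1+\alpha_1,\qquad\|(\mathbf I-\mathbf Q^2)(\mathbf I-\mathbf J)\|\le3\alpha_1.$$
Let $\mathbf D_1^{(n)},\mathbf D_2^{(n)}$ be the errors of the two filters, each of norm at most $\alpha_1\beta_n$. From (5),
$$\mathbf C^{(n)}=\mathbf Q\mathbf S^{(n)}-\mathbf D_2^{(n)},\qquad\mathbf S^{(n)}-\mathbf S^{(n-1)}=\mathbf Q\mathbf X^{(n)}-\mathbf D_1^{(n)}.$$
Consequently
$$\mathbf X^{(n)}=(\mathbf I-\mathbf Q^2)\mathbf X^{(n-1)}+\mathbf U^{(n)}-\mathbf U^{(n-1)}+\big[\mathbf Q\mathbf D_1^{(n-1)}+\mathbf D_2^{(n-1)}-\mathbf D_2^{(n-2)}\big].$$
The bracket has norm at most $10\alpha_1\beta_n$. Since $\alpha_1\le1/25$, induction gives
$$\|(\mathbf I-\mathbf J)\mathbf X^{(n)}\|_E\le(12\alpha_1+1+10\alpha_1)\beta_n\le2\beta_n.$$

The increment of $\mathbf X$ is therefore at most $(4(1+\alpha_1)^2+1+10\alpha_1)\beta_n\le6\beta_n$. That of $\mathbf S$ is at most $(2+3\alpha_1)\beta_n$. So both filters satisfy (1). The output error is
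$$\boldsymbol\Theta^{(n+1)}-\mathbf J\mathbf U^{(n)}=(\boldsymbol\Pi_R-\mathbf J)(\mathbf I-\mathbf J)\mathbf X^{(n)}+\mathbf J\mathbf D_2^{(n-1)}+\mathbf D_1^{(n)},$$
of norm at most $5\alpha_1\beta_n\le\alpha\beta_n$. A call uses $2R=O(\Lambda/\sqrt\delta)$ exchanges of $\lceil1/\omega\rceil$ groups each, which gives (7).

*Tree.* Let $A_{ij}=1$ if $j$ is a child of $i$, and $A_{ij}=0$ otherwise. The matrix $\mathbf G=(\mathbf I-\mathbf A)^{-1}$ has entries in $\{0,1\}$, so $\|\mathbf G\|\le K$. The exchange errors $\mathbf E,\mathbf E'$ of the two passes have norm at most $\alpha\beta_n/(6K)$.

The upward values are $\mathbf G(\mathbf U^{(n)}+\mathbf E)$. The downward values, which are the output, are $\mathbf J(\mathbf U^{(n)}+\mathbf E)+\mathbf G^T\mathbf E'$. Each differs from its noiseless value by at most $\alpha\beta_n/3$. Their increments are thus at most $K\beta_n+\alpha\beta_n\le2K\beta_n$, which gives (1). The two passes take at most $2(D+\lceil1/\omega\rceil)$ periods. ∎

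## Appendix D: Proof of Theorem 1

*The averaged iteration.* Put $\mathbf x_0=\mathbf x_{-1}=\mathbf 0$ and $\mathbf x_{n+1}=\frac1K\sum_i\mathbf u_i^{(n)}$. Define
$$\mathbf z_n=\mathbf x_{n-1}+\frac{\mathbf x_n-\mathbf x_{n-1}}q,\qquad\mathbf y_n=\mathbf x_n+\chi(\mathbf x_n-\mathbf x_{n-1})=\frac{\mathbf x_n+q\mathbf z_n}{1+q}.$$
Then
$$\mathbf x_{n+1}=\mathbf y_n-\tfrac1L\big(\nabla F(\mathbf y_n)+\boldsymbol\zeta_n+\mathbf r_n\big).\tag{14}$$
The sampling noise $\boldsymbol\zeta_n$ is conditionally centered, with $\mathbb E\|\boldsymbol\zeta_n\|^2\le\bar\sigma^2/(Kb_n)$. The bias
$$\mathbf r_n=\frac1K\sum_i\big[\nabla f_i(\boldsymbol\phi_i^{(n)})-\nabla f_i(\mathbf y_n)-L(\boldsymbol\phi_i^{(n)}-\mathbf y_n)\big]$$
is determined before sampling, and $\|\mathbf r_n\|_E\le2L\max_i\|\boldsymbol\phi_i^{(n)}-\mathbf y_n\|_E$.

*One step.* Let $\Phi(\mathbf x,\mathbf z)=F(\mathbf x)-F^*+\frac\mu2\|\mathbf z-\boldsymbol\theta^*\|^2$ and $\Phi_n=\Phi(\mathbf x_n,\mathbf z_n)$. Drop the index $n$, and put $\mathbf g=\nabla F(\mathbf y)$ and $\bar{\mathbf z}=(1-q)\mathbf z+q\mathbf y$. The unperturbed step is $\mathbf x^+=\mathbf y-\mathbf g/L$, $\mathbf z^+=\bar{\mathbf z}-q\mathbf g/\mu$. Smoothness and strong convexity give the usual estimates
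$$F(\mathbf x^+)-F^*\le(1-q)(F(\mathbf x)-F^*)+q\mathbf g^T(\bar{\mathbf z}-\boldsymbol\theta^*)-\tfrac{q\mu}2\|\mathbf y-\boldsymbol\theta^*\|^2-\tfrac{\|\mathbf g\|^2}{2L},$$
$$\tfrac\mu2\|\mathbf z^+-\boldsymbol\theta^*\|^2\le\tfrac{(1-q)\mu}2\|\mathbf z-\boldsymbol\theta^*\|^2+\tfrac{q\mu}2\|\mathbf y-\boldsymbol\theta^*\|^2-q\mathbf g^T(\bar{\mathbf z}-\boldsymbol\theta^*)+\tfrac{\|\mathbf g\|^2}{2L}.$$
Adding them shows that $\Phi^+=\Phi(\mathbf x^+,\mathbf z^+)\le(1-q)\Phi_n$.

With $\mathbf p=\boldsymbol\zeta_n+\mathbf r_n$, the actual step is $(\mathbf x^+-\mathbf p/L,\ \mathbf z^+-q\mathbf p/\mu)$. Hence $\Phi_{n+1}\le\Phi^+-\mathbf w^T\mathbf p+\|\mathbf p\|^2/L$, where $\mathbf w=\nabla F(\mathbf x^+)/L+q(\mathbf z^+-\boldsymbol\theta^*)$. Since $\|\nabla F\|^2\le2L(F-F^*)$, we have $\|\mathbf w\|\le2\sqrt{\Phi^+/L}$. Taking expectations,
$$\mathbb E\Phi_{n+1}\le\Big(\sqrt{(1-q)\mathbb E\Phi_n}+\frac{\|\mathbf r_n\|_E}{\sqrt L}\Big)^2+\frac{qV_n}{2.1}.\tag{15}$$

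*Induction.* We have $\Phi_0\le2(F(\mathbf 0)-F^*)\le V_0$. Also $\beta_{n-1}\le\sqrt2\beta_n$ and $\alpha\beta_n=q\sqrt{V_n/L}/1000$. Assume $\mathbb E\Phi_k\le V_k$ for $k\le n$, and (6) for $k<n$. Lemma 3 gives $\|\boldsymbol\theta_i^{(k)}-\mathbf x_k\|_E\le\alpha\beta_{k-1}$ for $1\le k\le n$. Therefore
$$\|\boldsymbol\phi_i^{(k)}-\mathbf y_k\|_E\le5\alpha\beta_k\quad(k\le n),\qquad\|\mathbf r_n\|_E\le q\sqrt{LV_n}/100.$$
By (15), $\mathbb E\Phi_{n+1}\le(1-q+0.0201q+q/2.1)V_n\le V_{n+1}$.

It remains to verify (6) for $k=n$. For $k\le n$, the point $\mathbf y_k$ is a convex combination of $\mathbf x_k$ and $\mathbf z_k$, so
$$\|\boldsymbol\phi_i^{(k)}-\boldsymbol\theta^*\|_E\le\sqrt{2V_k/\mu}+5\alpha\beta_k\le1.5\sqrt{V_k/\mu}.$$
The map $\boldsymbol\theta\mapsto\boldsymbol\theta-\nabla f_i(\boldsymbol\theta)/L$ is $2$-Lipschitz. Since $\sigma_i^2\le K\bar\sigma^2$, the local sampling noise divided by $L$ has norm at most $0.7K\sqrt{V_k/\mu}$. Thus
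$$\|\mathbf u_i^{(k)}-\boldsymbol\theta^*+\nabla f_i(\boldsymbol\theta^*)/L\|_E\le(3+0.7K)\sqrt{V_k/\mu}\le2.2K\sqrt{V_k/\mu}.$$
For $n\ge1$, this gives $\|\mathbf u_i^{(n)}-\mathbf u_i^{(n-1)}\|_E\le6K\sqrt{V_n/\mu}$. For $n=0$, the same bound follows from $G_0/L\le\sqrt{V_0/\mu}$ and the noise bound. This proves (6) and closes the induction. Lemma 3 now gives (1) in every block.

*Counting blocks.* Suppose exactly $n$ iterations are complete after $T$ blocks. Smoothness makes $\sqrt{F-F^*}$ Lipschitz with constant $\sqrt{L/2}$, so
$$\mathbb EF(\boldsymbol\theta_i^{(n)})-F^*\le1.001^2\,V_n\le1.003\,V_n.$$
Write $\tau=\tau(\alpha)$. Since $\sum_{k\le n}V_k^{-1}\le2/(qV_n)$,
$$T<\sum_{k=0}^n(b_k+\tau)\le2(n+1)\tau+\frac{4.2\,\bar\sigma^2}{\mu KV_n}.$$
If the last term is at least $0.9T$, then $1.003V_n\le4.7\bar\sigma^2/(\mu KT)$. Otherwise $n+1\ge T/(20\tau)$, and
$$1.003V_n\le1.003V_0e^{-qn/2}\le2V_0e^{-qT/(40\tau)}.\qquad\blacksquare$$

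## Appendix E: Proof of Theorem 2

Identity (14) holds with $\mathbf y_n=\mathbf x_n$, and $\alpha\beta_n=\sqrt\epsilon/(10L)$. Let $n<H$, and assume (6) for $k<n$. For $k\le n$, Lemma 3 gives $\|\boldsymbol\theta_i^{(k)}-\mathbf x_k\|_E\le\sqrt\epsilon/(10L)$. Hence $\mathbb E\|\boldsymbol\zeta_k+\mathbf r_k\|^2\le\epsilon/4+\epsilon/25=0.29\epsilon$. By smoothness,
$$\mathbb EF(\mathbf x_{k+1})\le\mathbb EF(\mathbf x_k)-\frac{\mathbb E\|\nabla F(\mathbf x_k)\|^2}{2L}+\frac{0.29\epsilon}{2L}.\tag{16}$$

As $H\le9L\Delta/\epsilon$, we obtain $\mathbb EF(\mathbf x_k)-F^*\le2.5\Delta$ and $\mathbb E\|\nabla F(\mathbf x_k)\|^2\le5L\Delta$. For $n\ge1$, (14) then gives $\|\boldsymbol\theta_i^{(n)}-\boldsymbol\theta_i^{(n-1)}\|_E\le3G_1/L$. Each local sampling noise has norm at most $KG_1/2$. Therefore
$$\|\mathbf u_i^{(n)}-\mathbf u_i^{(n-1)}\|_E\le(6+K)G_1/L\le4KG_1/L.$$
This also holds for $n=0$, since $G_0\le G_1$. So (6), and with it (1), holds throughout.

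Summing (16) gives $\frac1H\sum_{n<H}\mathbb E\|\nabla F(\mathbf x_n)\|^2\le0.54\epsilon$. At device $i$, the corresponding average is at most $(\sqrt{0.54}+0.1)^2\epsilon<\epsilon$. The run takes $H(b_0+\tau(\alpha))$ blocks, which is at most the stated number. ∎

## Appendix F: Proof of Theorem 3

Draw $\mathbf c$ uniformly from the centered cube of side $2G_0/(\mu\sqrt d)$. Its covariance is $\varsigma^2\mathbf I$, with $\varsigma^2=G_0^2/(3\mu^2d)$. Let $I$ be the mutual information between $\mathbf c$ and everything device $i$ observes.

The minimizer is $\frac{K-1}K\mathbf c$. So the gap is at least $\frac\mu8\|\hat{\mathbf c}-\mathbf c\|^2$, where $\hat{\mathbf c}=\frac K{K-1}\boldsymbol\theta_i[T]$. Gaussian vectors maximize differential entropy $h$ for a given second moment. The expected gap is therefore at least
$$\frac\mu8\cdot\frac d{2\pi e}\,e^{2(h(\mathbf c)-I)/d}=\frac{G_0^2}{4\pi e\mu}\,e^{-2I/d}\ge\frac{G_0^2}{35\mu}\,e^{-2I/d}.\tag{17}$$
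It remains to bound $I$.

*(a)* The whole network sees $\mathbf c$ only through at most $KT$ independent observations $\mu\mathbf c+\mathcal N(\mathbf 0,\sigma^2\mathbf I/d)$. Thus $I\le\frac d2\log(1+KT\mu^2\varsigma^2d/\sigma^2)$.

*(b)* Let $\mathcal R$ collect the fading, random seeds and gradient noise, all independent of $\mathbf c$. The observations of device $i$ are determined by $\mathcal R$ and its at most $NT$ received symbols. By (1) and Cauchy–Schwarz, the noiseless parts of those symbols have total expected energy at most $NTN_0\bar\rho_i$. The chain rule, the Gaussian entropy bound and Jensen's inequality give $I\le NT\log(1+\bar\rho_i)$.

*(c)* Regard complex symbols as pairs of reals. Let $\mathbf n$ collect all channel noise, with variance $N_0/2$ per entry. Given $\mathcal R$, a run is determined by $(\mathbf c,\mathbf n)$.

Let $\mathbf s_{\rm in}$ list the noiseless signals arriving at $i$. Let $\mathbf s_{\rm out}$ list the contributions of $i$ to the signals arriving at its neighbors. The protocol and the gradients are affine, so there are matrices depending only on $\mathcal R$ such that
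$$\mathbf s_{\rm in}(\mathbf c,\mathbf n)=\mathbf s_{\rm in}(\mathbf 0,\mathbf n)+\mathbf G_{\rm in}\mathbf c,\qquad\mathbf s_{\rm out}(\mathbf c,\mathbf n)=\mathbf s_{\rm out}(\mathbf 0,\mathbf n)+\mathbf G_{\rm out}\mathbf c.$$
Each list has expected energy at most $NTN_0\bar\rho_i$. Since $\mathbf c$ is centered and independent of $(\mathcal R,\mathbf n)$,
$$\varsigma^2\,\mathbb E\big(\|\mathbf G_{\rm in}\|_F^2+\|\mathbf G_{\rm out}\|_F^2\big)\le2NTN_0\bar\rho_i.\tag{18}$$

Define $\mathbf G\mathbf c$ to equal $\mathbf G_{\rm in}\mathbf c$ on the noise coordinates of $i$, $-\mathbf G_{\rm out}\mathbf c$ on those of its neighbors, and zero elsewhere. We claim that in the run $(\mathbf 0,\mathbf n+\mathbf G\mathbf c)$, device $i$ behaves as in the run $(\mathbf c,\mathbf n)$, while every other device behaves as in $(\mathbf 0,\mathbf n)$.

This follows by induction over channel uses. The first shift restores what $i$ would have received in $(\mathbf c,\mathbf n)$, and $f_i$ does not depend on $\mathbf c$. The second shift cancels the resulting change in the transmissions of $i$.

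Hence the observations of $i$ in the run $(\mathbf c,\mathbf n)$ are a function of $(\mathcal R,\mathbf n+\mathbf G\mathbf c)$. By concavity and (18),
$$I\le\mathbb E\,\tfrac12\log\det\Big(\mathbf I+\frac{2\varsigma^2}{N_0}\mathbf G^T\mathbf G\Big)\le\frac d2\log\Big(1+\frac{4\bar\rho_iNT}d\Big).$$
Substituting the three bounds into (17) completes the proof. ∎
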